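# Operator-norm recovery of low-rank matrices under a constant restricted isometry condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Carpentier and Kim proved that iterative hard thresholding estimates a $d\times d$ matrix of rank $k$ at the optimal operator-norm rate if the restricted isometry constant of the design is $O(k^{-1/2})$. For random designs this takes $n\gtrsim k^2d$ measurements. We show that a constant isometry constant suffices, for any deterministic design, outside an exponentially small set of singular vectors. This holds for hard thresholding when $k\log k\lesssim\sqrt d$, and for Lipschitz thresholding and the matrix Lasso at every rank. The exceptional set cannot be removed: the worst-case error contains an extra term $\sigma kd/n$. We prove this up to logarithms for every underdetermined design, and up to constants for Gaussian designs with $k\le\sqrt d$.

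## 1. Setting and previous results

We observe
$$y=A\Theta+\frac{\sigma}{\sqrt n}\,z,\qquad z\sim N(0,I_n),$$
where $A:\mathbb R^{d\times d}\to\mathbb R^n$ is a known linear map and $\operatorname{rank}\Theta\le k<d$. In the notation of [1], $A=\mathbb X/\sqrt n$. Put $\tau=\sigma\sqrt{d/n}$.

We write $\|\cdot\|$, $\|\cdot\|_F$ and $\|\cdot\|_{S_p}$ for the operator, Frobenius and Schatten norms. The letters $c,C$ denote positive absolute constants. The restricted isometry (RIP) constant $\delta_r$ is the least $\delta$ such that
$$\big||AH|^2-\|H\|_F^2\big|\le\delta\|H\|_F^2\qquad\text{whenever }\operatorname{rank}H\le r.$$
The *Gaussian design* has independent $N(0,1/n)$ entries. For $n\ge kd$ it satisfies $\delta_{6k}\le C\sqrt{kd/n}$ with probability at least $1-2e^{-d}$ [2, 12].

**The estimator.** A *rule* is a Borel function $\eta$ on $[0,\infty)$ with $\eta(s)=0$ for $s<1$ and $s-1\le\eta(s)\le s$ for $s\ge1$. Examples are:

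- the hard rule $s\mathbf 1_{s\ge1}$;
- the soft rule $(s-1)_+$;
- the firm rule $\min\{s,2(s-1)_+\}$.

The last two are 2-Lipschitz. Let $\eta_T(M)$ be obtained by replacing each singular value $s$ of $M$ by $T\eta(s/T)$, so that $\|\eta_T(M)-M\|\le T$. Starting from $\hat\Theta_0=0$, set
$$M_t=\hat\Theta_{t-1}+A^*(y-A\hat\Theta_{t-1}),\qquad \hat\Theta_t=\eta_{T_t}(M_t).$$
The thresholds are deterministic and satisfy
$$\upsilon\ge150\tau,\qquad T_0\ge\max\{\|\Theta\|,\upsilon\},\qquad T_t\ge\max\{T_{t-1}/2,\upsilon\}.$$
The estimator of [1], with the decay parameter $1/2$ recommended there, uses the hard rule and $T_t=T_{t-1}/2+\upsilon$. With $\upsilon=150\tau$, this gives $T_t\le C\tau$ once $t\ge\log_2(T_0/\upsilon)$.

**Previous results.** The benchmark rate in $S_p$ is $k^{1/p}\tau$; see [1, §3.3] for the classical lower bounds. For $p=2$ it is attained under a constant RIP condition (Candès and Plan [2]). For the operator norm, the best results I know are the following.

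- Carpentier and Kim [1, Theorem 3.1] obtain rank at most $k$ and error $O(k^{1/p}\tau)$ for all $p$, assuming $\delta_{4k}\sqrt{2k}<1/4$.
- Xia [3] obtains these rates up to logarithms for the matrix Lasso and Dantzig selector, with $n\gtrsim k^2d$ sub-Gaussian measurements. He asks whether $n\gtrsim k^2d$ is required.
- For Gaussian designs, debiasing on an independent second sample gives operator-norm error $O(\tau)$ with $n$ of order $kd$, up to a logarithm (Xia [4]).
- For Gaussian designs, Stöger and Zhu [5] and subsequent work [6, 7] control nonconvex iterations in operator norm with $n\gtrsim kd\kappa^2$, where $\kappa$ is the condition number of $\Theta$.

The results that are linear in $k$ use the randomness of the design, through sample splitting or Gaussian rotation invariance. They do not apply to a design known only to satisfy the RIP.

## 2. New results

Define
$$\Lambda=\begin{cases}1&\text{if $\eta$ is 2-Lipschitz},\\ 1+k\log(2k)/\sqrt d&\text{for any other rule, including the hard rule.}\end{cases}$$

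**Theorem 1 (constant RIP suffices).** Let $A$ be deterministic with $\Lambda\delta_{6k}\le c$. Let $\Sigma$ be any fixed real diagonal $k\times k$ matrix. Consider either of the following models, with the frames independent of $z$.

- **(R)** $\Theta=U\Sigma V^\top$, where $U,V$ are independent uniformly distributed orthonormal $k$-frames in $\mathbb R^d$.
- **(P)** $d$ is a power of 2, and $A$ acts on Hermitian matrices by $(AH)_i=\sqrt{d/n}\,\operatorname{tr}(W_iH)$, where the $W_i$ are tensor products of Pauli matrices. Here $\Theta=U\Sigma U^*$, with $U$ a uniformly distributed orthonormal $k$-frame in $\mathbb C^d$.

Then, with probability at least $1-2e^{-d}$, for all $1\le t\le e^d$ and all $0<p\le\infty$,
$$\operatorname{rank}\hat\Theta_t\le k,\qquad \|\hat\Theta_t-\Theta\|_{S_p}\le\tfrac54(2k)^{1/p}T_t,\tag{1}$$
$$\|(I-A^*A)(\hat\Theta_t-\Theta)\|\le C\Lambda\delta_{6k}T_t.\tag{2}$$

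There is no sample splitting, and no assumption on the condition number or the smallest singular value. When $k\log(2k)\le\sqrt d$, the unmodified estimator of [1] is covered under a constant RIP condition.

The left side of (2) is the bias term of the debiased estimator $M_{t+1}$. Thus (2) also replaces the factor $\sqrt k$ by $\Lambda$ in the operator-norm bound of [1, Theorem 3.2].

Model (P) includes density matrices. By Liu [8], $Ckd\log^6d$ uniformly sampled Pauli measurements satisfy $\delta_{6k}\le c$ with high probability.

**Corollary.**

**(a)** In (R) or (P), suppose $\delta_{6k}\le c$ and fix $\lambda\ge150\tau$. With probability at least $1-2e^{-d}$, the Lasso objective $\frac12|y-AX|^2+\lambda\|X\|_{S_1}$ has a unique minimizer. It has rank at most $k$ and lies within $\frac54\lambda$ of $\Theta$ in operator norm.

**(b)** For the Gaussian design and *every fixed* $\Theta$ of rank at most $k$, (1) and (2) hold with probability at least $1-4e^{-d}$ if $n\ge C\Lambda^2kd$. So does the conclusion of (a) if $n\ge Ckd$.

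The next two theorems describe the worst case over $\Theta$.

**Theorem 2 (all matrices).** Let $0\le j<k$ be an integer and $r=2k+j$. Suppose $\delta_{2r}\le\frac14\sqrt{(j+1)/r}$. Then the event $\|\sigma A^*z/\sqrt n\|\le\upsilon/10$ has probability at least $1-e^{-d}$. On this event, for every rule, every $\Theta$ of rank at most $k$ with $\|\Theta\|\le T_0$, and all $t$ and $p$,
$$\operatorname{rank}\hat\Theta_t\le k+j,\qquad \|\hat\Theta_t-\Theta\|_{S_p}\le\big(2r^{1/p}+4\delta_{2r}\sqrt r\big)T_t.$$

The case $j=0$ recovers [1, Theorem 3.1]. The case $j=k-1$ needs only $\delta_{6k}\le1/7$. For the Gaussian design with $n\ge Ckd$, it gives operator-norm error $O(\tau+\sigma kd/n)$.

**Theorem 3 (the extra term is necessary).**

**(a)** Let $A$ be *any* design with $|A(uv^\top)|\le2$ for all unit vectors $u,v$. Suppose
$$d\le n\le\min\{d^2/2,\ ck^2d/\log^6d\}.$$
Then there is an entry $(i,i')$ such that every estimator satisfies
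$$\sup_{\operatorname{rank}\Theta\le k}\mathbb P_\Theta\Big(|\hat\Theta_{ii'}-\Theta_{ii'}|\ge\frac{c\,\sigma kd}{n\log^3d}\Big)\ge\frac13.$$

**(b)** Let $2\le k\le\sqrt d$ and $n\ge kd$. With probability at least $1-Ce^{-cd}$, the Gaussian design is such that every estimator satisfies
$$\sup_{\operatorname{rank}\Theta\le k}\mathbb P_\Theta\Big(\|\hat\Theta-\Theta\|\ge\frac{c\,\sigma kd}{n}\ \Big|\ A\Big)\ge\frac12.$$

Together with the classical lower bound $c\tau$, these results answer Xia's question for Gaussian designs. For $2\le k\le\sqrt d$ and $n\ge Ckd$, the minimax operator-norm rate is:

| $\Theta$ is chosen | rate |
|---|---|
| before the design is drawn | $\sigma\sqrt{d/n}$ |
| after the design is drawn | $\sigma\sqrt{d/n}+\sigma kd/n$ |

In particular, the condition $\delta_{4k}\sqrt k=O(1)$ of [1] cannot be relaxed, for any estimator, if the rate $\tau$ is required at every $\Theta$. I do not know whether $\Lambda$ can be replaced by 1 for the hard rule, or whether the logarithms in Theorem 3(a) are needed.

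## 3. Preliminaries

Write $\mathcal E=I-A^*A$, $\xi=\sigma A^*z/\sqrt n$ and $H_t=\hat\Theta_t-\Theta$. Then
$$M_t=\Theta+Z_t,\qquad Z_t=\mathcal EH_{t-1}+\xi.$$
Let $s_1\ge s_2\ge\cdots$ denote singular values. We use the unitarily invariant norm
$$\|H\|_{(r)}=\Big(\sum_{i\le r}s_i(H)^2\Big)^{1/2}=\max\{\langle H,H'\rangle:\operatorname{rank}H'\le r,\ \|H'\|_F\le1\}.$$
The RIP and polarization give
$$\|\mathcal EH\|_{(r)}\le\delta_{r+r'}\|H\|_F\quad(\operatorname{rank}H\le r'),\qquad \|A^*x\|_{(r)}\le\sqrt{1+\delta_r}\,|x|.\tag{3}$$

The operator norm of an $r\times r$ matrix $X$ is at most $2\max u^\top Xv$, where $u,v$ range over a $1/4$-net of the sphere of size at most $9^r$ [12]. Suppose $|A(uv^\top)|\le2$ for unit $u,v$, and let $U,V$ be fixed matrices with at most $r$ orthonormal columns. A union bound gives
$$\mathbb P\big(\|U^\top(A^*z)V\|>4\sqrt{9r+2x}\big)\le e^{-x}.\tag{4}$$
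In particular, $\Omega_0=\{\|\xi\|\le\upsilon/10\}$ has probability at least $1-e^{-d}$. In model (P) the same bound on $\mathbb P(\Omega_0)$ follows by using $|u^*Xu|$ and a complex net of size at most $81^d$.

## 4. Proof of Theorem 1

We show that the error is a Lipschitz function of the singular vectors and the noise, with constant $O(T_t)$ however large $\Theta$ is. Concentration of measure then saves the factor $\sqrt k$, and symmetry controls the mean. The idea of combining operator-norm control with Frobenius-norm stability appears in [5], where the design is perturbed instead.

We first treat (R). Put $\delta=\delta_{6k}$; we may assume $\delta\le1/72$.

### 4.1 A Lipschitz parametrization of thresholding

The discontinuity of a rule can be absorbed into a $k\times k$ parameter. If $\eta$ is 2-Lipschitz, let $\psi=\eta$ and $\mathcal B=\{0\}$. Otherwise let $\psi$ be the soft rule and $\mathcal B=\{B\in\mathbb R^{k\times k}:\|B\|\le2\}$.

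Let $\chi(s)=\min\{1,(2s-1)_+\}$. For $\Theta=U\Sigma V^\top$ and $M=\Theta+Z$, define
$$\Pi_L=\chi\big(\sqrt{MM^\top}/T\big),\qquad\Pi_R=\chi\big(\sqrt{M^\top M}/T\big),$$
$$\Phi^{U,V}_{T,B}(Z)=\psi_T(M)+T\,\Pi_LUBV^\top\Pi_R-\Theta.$$

**Lemma 1.** Fix $U,V,T$. Let $\|Z\|,\|Z'\|\le T/4$ and $B,B'\in\mathcal B$.

1. $\operatorname{rank}(\Theta+\Phi_B(Z))\le k$ and $\|\Phi_B(Z)\|\le4T$.
2. $\|\Phi_B(Z)-\Phi_{B'}(Z')\|_F\le9\|Z-Z'\|_{(2k)}+T\|B-B'\|_F$.
3. $\eta_T(\Theta+Z)-\Theta=\Phi_{B''}(Z)$ for some $B''\in\mathcal B$.

*Proof.* Let $\tilde U\tilde S\tilde V^\top$ be the part of the singular value decomposition of $M$ with singular values above $T/2$. By Weyl's inequality it has rank at most $k$.

(1) The column space of $\Theta+\Phi_B(Z)$ lies in that of $\tilde U$. Also $\|\Phi_B(Z)\|\le T+T/4+2T$.

(2) For Hermitian $X,X'$ with eigenpairs $(x_i,e_i)$ and $(x'_j,e'_j)$,
$$\|f(X)-f(X')\|_F^2=\sum_{i,j}|f(x_i)-f(x_j')|^2|\langle e_i,e_j'\rangle|^2\le\operatorname{Lip}(f)^2\|X-X'\|_F^2.$$
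Apply this to the dilations $\begin{pmatrix}0&M\\M^\top&0\end{pmatrix}$, using the odd extension of $\psi$ and the even extension of $\chi$. For arbitrary $M,M'$ we obtain
$$\|\psi_T(M)-\psi_T(M')\|_F\le\operatorname{Lip}(\psi)\|M-M'\|_F,$$
$$\|\Pi_L-\Pi_L'\|_F+\|\Pi_R-\Pi'_R\|_F\le\frac4T\|M-M'\|_F.$$
So in both cases $\Phi_B$ is a 9-Lipschitz function of $M$ in Frobenius norm.

Now take $M'=\Theta+Z'$. Let $L$ project onto the span of the left singular vectors of $M$ and $M'$ with singular values above $T/2$. Define $R$ likewise on the right. Both have rank at most $2k$.

Replacing $M$ by $LMR$ preserves its singular triples above $T/2$ and creates no new ones. It therefore changes none of $\psi_T(M)$, $\Pi_L$, $\Pi_R$. The same holds for $M'$, and
$$\|L(M-M')R\|_F\le\|Z-Z'\|_{(2k)}.$$
The dependence on $B$ follows from $\|\Pi_L\|,\|\Pi_R\|\le1$.

(3) If $\eta$ is 2-Lipschitz, take $B''=0$. Otherwise note that $\tilde U=M\tilde V\tilde S^{-1}$, so
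$$\|(I-UU^\top)\tilde U\|\le\frac{\|Z\|}{T/2}\le\frac12.$$
Hence $\tilde U^\top U$ has a right inverse $Q_1$ of norm at most $2/\sqrt3$. Likewise $\tilde V^\top V$ has such a right inverse $Q_2$.

Let $D=(\eta-\psi)(\tilde S/T)$. Its entries lie in $[0,1]$ and vanish wherever $\chi(\tilde S/T)$ has a diagonal entry below 1. Then $B''=Q_1DQ_2^\top$ has norm at most $4/3$, and
$$T\,\Pi_LUB''V^\top\Pi_R=T\tilde UD\tilde V^\top=\eta_T(M)-\psi_T(M).\qquad\square$$

### 4.2 Stability

Let $U,V$ be the first $k$ columns of independent Haar matrices $O_1,O_2\in SO(d)$. On the space of triples $\omega=(O_1,O_2,z)$ use the metric
$$\varrho(\omega,\omega')=\varrho_O+|z-z'|/\sqrt d,\qquad \varrho_O=\|O_1-O_1'\|_F+\|O_2-O_2'\|_F.$$
For each deterministic sequence $\mathbf B=(B_1,B_2,\dots)$ in $\mathcal B$, define
$$H_0^{\mathbf B}=-\Theta,\qquad Z_t^{\mathbf B}=\mathcal EH_{t-1}^{\mathbf B}+\xi,\qquad H_t^{\mathbf B}=\Phi^{U,V}_{T_t,B_t}(Z_t^{\mathbf B}).$$
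These are continuous in $\omega$, so the sets
$$\Omega_t=\Omega_{t-1}\cap\{\|Z_t^{\mathbf B}\|\le T_t/4\text{ for all }\mathbf B\}$$
are closed. On $\Omega_t$, each $H_t^{\mathbf B}$ has rank at most $2k$ and operator norm at most $4T_t$.

**Lemma 2.** For $\omega,\omega'\in\Omega_t$,
$$e_t:=\frac{\|H_t^{\mathbf B}(\omega)-H_t^{\mathbf B'}(\omega')\|_F}{T_t}\le10\varrho(\omega,\omega')+\sum_{s=1}^t4^{s-t}\|B_s-B_s'\|_F.$$

*Proof.* Let $R_i=O_iO_i'^\top$. For every matrix $X$, both $R_1XR_2^\top$ and $R_1^\top XR_2$ lie within $\varrho_O\|X\|$ of $X$ in Frobenius norm. In particular, $e_0\le\varrho$.

By the definition of $\Phi$,
$$\Phi_{T,B'}^{U',V'}(Z')=R_1^\top\,\Phi_{T,B'}^{U,V}(R_1Z'R_2^\top)\,R_2.$$
Combining this with Lemma 1 gives, for $\|Z\|,\|Z'\|\le T/4$,
$$\|\Phi^{U,V}_{T,B}(Z)-\Phi^{U',V'}_{T,B'}(Z')\|_F\le\big(4+\tfrac94\big)T\varrho_O+9\|Z-Z'\|_{(2k)}+T\|B-B'\|_F.$$
The difference of the two errors at time $t-1$ has rank at most $4k$. So (3) gives
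$$\|Z_t^{\mathbf B}(\omega)-Z_t^{\mathbf B'}(\omega')\|_{(2k)}\le\delta T_{t-1}e_{t-1}+2\tau|z-z'|/\sqrt d.$$
Since $T_{t-1}\le2T_t$ and $18\delta\le1/4$, we obtain
$$e_t\le7\varrho+\tfrac14e_{t-1}+\|B_t-B'_t\|_F.$$
The lemma follows by induction. $\square$

### 4.3 Concentration and symmetry

Haar measure on $SO(d)$ or $U(d)$ satisfies a logarithmic Sobolev inequality with constant $O(1/d)$ for the Frobenius metric [9, Chapter 5]. So does the law of $z/\sqrt d$. By tensorization, every 1-Lipschitz function $f$ of $\omega$ satisfies $\mathbb P(|f-\mathbb Ef|>u)\le2e^{-cdu^2}$.

Consequently, if $f$ is $L$-Lipschitz on a set $\Omega$ with $\mathbb P(\Omega)\ge1/2$, then
$$\mathbb P\Big(\Omega\cap\big\{|f-\mathbb E[f\mid\Omega]|>CL\sqrt{x/d}\big\}\Big)\le e^{-x}\qquad(x\ge1).\tag{5}$$
To see this, extend $f$ to an $L$-Lipschitz function on the whole space. The extension satisfies $|\mathbb E[f\mid\Omega]-\mathbb Ef|\le2\mathbb E|f-\mathbb Ef|\le CL/\sqrt d$.

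Fix $t\ge0$ with $\mathbb P(\Omega_t)\ge1/2$, and let
$$\bar G^{\mathbf B}=\mathbb E[\mathcal EH_t^{\mathbf B}\mid\Omega_t].$$
Consider the measure-preserving map
$$(O_1,O_2,z)\mapsto\big(O_1\operatorname{diag}(-I_k,(-1)^k,I_{d-k-1}),\,O_2,\,-z\big).$$
It negates $U$, $\Theta$ and $\xi$. By induction it negates every $Z_s^{\mathbf B}$ and $H_s^{\mathbf B}$. It therefore preserves $\Omega_t$, and $\bar G^{\mathbf B}=0$.

Next we discretize $\mathbf B$. For $i\ge0$ let $\mathcal N_i$ be a minimal $2^i$-net of $\mathcal B$ in Frobenius norm. It has at most $(1+4\sqrt k)^{k^2}$ points, and it has one point once $2^i\ge2\sqrt k$. Let $\mathcal N$ consist of the sequences $(B_1,\dots,B_t)$ with $B_s\in\mathcal N_{t-s}$. For either type of rule,
$$\log|\mathcal N|\le C\Lambda^2d.$$
By Lemma 2, for every $\mathbf B$ there is $\mathbf B'\in\mathcal N$ with $\|H_t^{\mathbf B}-H_t^{\mathbf B'}\|_F\le2T_t$ on $\Omega_t$. By (3),
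$$\|\mathcal EH_t^{\mathbf B}-\mathcal EH_t^{\mathbf B'}\|\le2\delta T_t.\tag{6}$$

For fixed $\mathbf B$ and unit vectors $u,v$, the function $u^\top(\mathcal EH_t^{\mathbf B})v$ is $10\delta T_t$-Lipschitz on $\Omega_t$, by (3) and Lemma 2. Apply (5) with $x=3d+\log(81^d|\mathcal N|)$, and take a union bound over $\mathcal N$ and the sphere nets. Together with (6), this shows that on $\Omega_t$, outside an event of probability at most $e^{-3d}$,
$$\sup_{\mathbf B}\|\mathcal EH_t^{\mathbf B}\|\le C\Lambda\delta T_t.\tag{7}$$

If $\Lambda\delta\le c$ with $c$ small enough, (7) and $\|\xi\|\le T_{t+1}/10$ imply
$$\sup_{\mathbf B}\|Z_{t+1}^{\mathbf B}\|\le T_{t+1}/5,\tag{8}$$
so $\omega\in\Omega_{t+1}$. By induction, $\Omega_t$, (7) and (8) hold for all $0\le t\le e^d$, except with probability at most
$$e^{-d}+(e^d+1)e^{-3d}\le2e^{-d}<1/2.$$
This bound also maintains the assumption $\mathbb P(\Omega_t)\ge1/2$ during the induction.

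On this event, Lemma 1(3) shows inductively that the actual errors $H_t$ equal $H_t^{\mathbf B}$ for some sequence $\mathbf B$ depending on $\omega$. Hence (2) holds, $\operatorname{rank}\hat\Theta_t\le k$, and $\|H_t\|\le T_t+T_t/4$. Since $\operatorname{rank}H_t\le2k$, (1) follows.

### 4.4 The Pauli model

Take $O_1=O_2=O$ Haar in $U(d)$, and replace transposes by adjoints. In the non-Lipschitz case let $\mathcal B$ consist of the Hermitian matrices of norm at most 2; it still has real dimension $k^2$.

In Lemma 1(3) we now have $\tilde V=\tilde UJ$ for a diagonal sign matrix $J$. Choosing $Q_2=Q_1J$ makes $B''$ Hermitian. The rest of Lemmas 1 and 2 is unchanged, and the net argument uses the complex net of §3. It remains only to bound $\bar G^{\mathbf B}$.

For any Pauli product $W$ we have $WW_iW=\epsilon_iW_i$ with $\epsilon_i=\pm1$. Hence $\mathcal E$ commutes with conjugation by $W$. The measure-preserving map
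$$(O,z)\mapsto(WO,(\epsilon_iz_i)_i)$$
conjugates $\Theta$, $\xi$ and every $H_s^{\mathbf B}$ by $W$, and it preserves $\Omega_t$.

So $\bar G^{\mathbf B}$ commutes with all Pauli products, and therefore equals $\mu I$ for a scalar $\mu$. By Jensen's inequality and (3),
$$|\mu|\sqrt k=\|\bar G^{\mathbf B}\|_{(k)}\le\delta\sqrt{2k}\cdot4T_t.$$
Thus $\|\bar G^{\mathbf B}\|\le6\delta T_t$, which only changes the constant in (7). Theorem 1 is proved. $\square$

### 4.5 Proof of the Corollary

**(a)** Run the soft iteration with $T_t=\upsilon=\lambda$, starting from $\hat\Theta_0=\Theta$. The preceding proof applies with $H_0=0$, since the condition $T_0\ge\|\Theta\|$ served only to bound $H_0$ and its Lipschitz constant. By (8), with the stated probability, $\|Z_t\|\le\lambda/5$ for $t\le d+1$.

As long as $\|Z_s\|\le\lambda/4$ for all $s\le t+1$, Lemma 1(2) and (3) give
$$\|H_{t+1}-H_t\|_F\le(9\delta)^t\|H_1\|_F\le2\sqrt k\,\lambda\,8^{-t}.$$
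So if $t>d$ and $\|Z_s\|\le\lambda/4$ for all $s\le t$, then
$$\|Z_{t+1}\|\le\|Z_{d+1}\|+\delta\|H_t-H_d\|_F\le\lambda/5+\delta\lambda\le\lambda/4.$$
By induction these bounds hold for all $t$. The iterates therefore converge to a fixed point $X=\psi_\lambda(M)$, where $M=X+A^*(y-AX)$ and $\|M-\Theta\|\le\lambda/4$.

Soft thresholding is the proximal map of $\lambda\|\cdot\|_{S_1}$, so $X$ minimizes the Lasso objective. It has the claimed rank and error.

By strict convexity of the loss, any other minimizer $X'$ satisfies $AX'=AX$. Hence $M-X\in\lambda\,\partial\|X'\|_{S_1}$. At most $k$ singular values of $M-X$ equal $\lambda$, so $\operatorname{rank}X'\le k$. The RIP now gives $X'=X$.

**(b)** Take independent Haar matrices $O_1,O_2$. Put $\tilde A(H)=A(O_1^\top HO_2)$ and $\tilde\Theta=O_1\Theta O_2^\top$. Then $\tilde A$ is a Gaussian design independent of $(O_1,O_2,z)$, and $\tilde A\tilde\Theta=A\Theta$. The estimators for the two designs differ by the same rotation. Apply Theorem 1 and part (a) conditionally on $\tilde A$, using the Gaussian RIP bound of §1. $\square$

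## 5. Proof of Theorem 2

We bound the number of spurious singular values instead of excluding them. Ndaoud [10] uses this idea for sparse vectors.

Put $\delta=\delta_{2r}$. Since $(j+1)/r\le1/2$, we have $\delta\le1/(4\sqrt2)$. We prove by induction that
$$\operatorname{rank}\hat\Theta_t\le k+j,\qquad\|H_t\|_F\le\tfrac74\sqrt r\,T_t.$$
This is clear for $t=0$. Suppose it holds at $t-1$, and let $G=\mathcal EH_{t-1}$. By (3),
$$\|G\|_{(r)}\le\tfrac72\delta\sqrt r\,T_t\le\tfrac78\sqrt{j+1}\,T_t.$$
By Weyl's inequality,
$$s_{k+j+1}(M_t)\le\|\xi\|+s_{j+1}(G)\le\big(\tfrac1{10}+\tfrac78\big)T_t<T_t.$$
So $\operatorname{rank}\hat\Theta_t\le k+j$ and $\operatorname{rank}H_t\le r$.

Moreover, $H_t-G=\hat\Theta_t-M_t+\xi$ has operator norm at most $1.1T_t$. For $p\ge2$, the triangle inequality for the $\ell_p$ norm of the $r$ largest singular values gives
$$\|H_t\|_{S_p}\le\big(1.1\,r^{1/p}+\tfrac72\delta\sqrt r\big)T_t.$$
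Taking $p=2$ closes the induction, because $1.1+\frac72\delta<\frac74$. For $p<2$, use $\|H_t\|_{S_p}\le r^{1/p-1/2}\|H_t\|_F$. $\square$

## 6. Proof of Theorem 3(a)

Rescale $\Theta$ so that $y=A\Theta+z$. The kernel of $A$ contains a matrix with one large entry, but that matrix may have full rank. We imitate it by random low-rank matrices, using two priors with matching moments in the spirit of [11].

**Lemma 3.** Let $m\ge2$ be even and $t_*=1/(4m)$. There are smooth functions $\lambda_1,\dots,\lambda_m:[0,t_*]\to[-1,1]$ such that
$$\sum_l\lambda_l(t)=t,\qquad\sum_l\dot\lambda_l\lambda_l^{q-1}=0\quad(2\le q\le m),\qquad\sum_l\int_0^{t_*}|\dot\lambda_l|\,dt\le2.$$

*Proof.* On polynomials of degree at most $m$, let $\mathsf Sf(x)=(f(x)-f(0))/x$. In the supremum norm on $[-1,1]$,
$$\|\mathsf Sf\|_\infty\le2m\|f\|_\infty.$$
For $|x|\ge1/2$ this is immediate. For $|x|\le1/2$ it follows from Bernstein's inequality $|f'(x)|\le m\|f\|_\infty/\sqrt{1-x^2}$.

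Let $F_0$ be the Chebyshev polynomial of degree $m$, and set $F_t=e^{-t\mathsf S}F_0$. For $t\le t_*$ we have $\|F_t-F_0\|_\infty\le e^{1/2}-1<1$. So $F_t$ alternates strictly in sign at the points $\cos(\pi l/m)$, $0\le l\le m$, one of which is 0. Its roots $\lambda_l(t)$ are therefore simple, smooth and nonzero, and they stay in fixed disjoint subintervals of $[-1,1]$.

Under the reversal $f\mapsto x^mf(1/x)$, the operator $\mathsf S$ becomes multiplication by $x$ modulo $x^{m+1}$. Hence
$$\prod_l(1-\lambda_l(t)x)\equiv e^{-tx}\prod_l(1-\lambda_l(0)x)\pmod{x^{m+1}}.$$
Taking logarithms and differentiating in $t$ gives
$$\sum_l\dot\lambda_l\lambda_l^{q-1}=\mathbf 1_{q=1}\qquad(1\le q\le m).$$
Since $\sum_l\lambda_l(0)=0$, the first two claims follow.

Solving this Vandermonde system gives $\dot\lambda_l=\prod_{i\ne l}\lambda_i/(\lambda_i-\lambda_l)\neq0$. So each root is monotone within its own interval, which proves the last claim. $\square$

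**Lemma 4.** There is an absolute constant $c_1>0$ with the following property. Let $A$ be as in Theorem 3(a), let $m\ge2$ be even, and let $r\ge m$ and $\nu>0$. Suppose $\operatorname{rank}N\le r$ and $\|N\|\le\nu/\sqrt r$. Put $a=c_1/\nu$.

Then there are random matrices $R_0,R_*$ of rank at most $m$, with means $0$ and $at_*N$, whose entries have variance at most $2c_1^2m$, and such that
$$d_{TV}\big(AR_0+z,\ A(R_*-at_*N)+z\big)\le d\,2^{-m}.$$
Here $z$ is independent of $R_0,R_*$.

*Proof.* We may assume $N\neq0$. Let $N=USV^\top$ be a compact singular value decomposition, and put $P=US^{1/2}$ and $Q=VS^{1/2}$. For independent standard Gaussian vectors $g_1,\dots,g_m$, define
$$R_t=a\sum_l\lambda_l(t)(Pg_l)(Qg_l)^\top,\qquad x_t=A(R_t-atN),\qquad R_*=R_{t_*}.$$
Then $\mathbb ER_t=atN$. Each entry of $R_t$ has variance at most $2ma^2\|N\|^2\le2c_1^2m$.

Let $K(x)=\sum_ix_iK_i$ be the symmetric part of $P^\top(A^*x)Q$. Then
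$$(x_t)_i=a\sum_l\lambda_l(t)\,g_l^\top K_ig_l-at\operatorname{tr}K_i.$$
We have $\|K(z)\|\le\|N\|\,\|U^\top(A^*z)V\|$. Integrating (4) and using $r\ge m$ gives
$$\mathbb E\|K(z)\|^{m+1}\le(C_1\nu)^{m+1}$$
for an absolute constant $C_1$.

Fix a measurable $\phi:\mathbb R^n\to[0,1]$ and let $f(x)=\mathbb E\phi(x+z)$. This function is smooth with bounded derivatives. Let $\mathcal D=\sum_iK_i\partial_i$, a matrix of differential operators. If $z'$ is an independent copy of $z$, then
$$f(x+h)=\mathbb E\big[\phi(x+z)e^{\langle h,z\rangle-|h|^2/2}\big]=\mathbb E\big[\phi(x+z)e^{\langle h,z\rangle+\mathrm i\langle h,z'\rangle}\big].$$
Differentiating at $h=0$ gives $\mathcal D^qf(x)=\mathbb E[\phi(x+z)K(z+\mathrm iz')^q]$. Hence
$$\sup_x\|\mathcal D^{m+1}f(x)\|\le(2C_1\nu)^{m+1}.\tag{9}$$

In the rest of the proof, derivatives of $f$ are evaluated at $x_t$. By the chain rule,
$$\frac{d}{dt}\mathbb Ef(x_t)=a\sum_l\dot\lambda_l\,\mathbb E[g_l^\top(\mathcal Df)g_l]-a\,\mathbb E\operatorname{tr}\mathcal Df.$$
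Gaussian integration by parts in $g_l$ gives
$$\mathbb E[g_l^\top(\mathcal D^qf)g_l]=\mathbb E\operatorname{tr}\mathcal D^qf+2a\lambda_l\,\mathbb E[g_l^\top(\mathcal D^{q+1}f)g_l].$$
Apply this successively for $q=1,\dots,m$. The total coefficient of $\mathbb E\operatorname{tr}\mathcal D^qf$ is
$$a(2a)^{q-1}\sum_l\dot\lambda_l\lambda_l^{q-1}-a\mathbf 1_{q=1},$$
which vanishes by Lemma 3. What remains is
$$\frac d{dt}\mathbb Ef(x_t)=a\sum_l\dot\lambda_l(2a\lambda_l)^m\,\mathbb E[g_l^\top(\mathcal D^{m+1}f)g_l].$$
Using (9), $\mathbb E|g_l|^2\le d$ and Lemma 3, we get
$$|\mathbb Ef(x_{t_*})-\mathbb Ef(x_0)|\le d\,(4aC_1\nu)^{m+1}.$$
Choose $c_1=1/(8C_1)$ and take the supremum over $\phi$. $\square$

**A kernel element.** Let $\mathcal P$ be the orthogonal projection onto the range of $A^*$. Its trace is at most $n$. So some matrix unit $w=e_ie_{i'}^\top$ satisfies, with $N=\mathcal Pw$ and $\nu=\sqrt n/d$,
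$$AN=Aw,\qquad\langle w,N\rangle=\|N\|_F^2\le\nu^2\le\tfrac12.$$

Let $m=2\lceil\log_2d\rceil+4$. Split the singular value decomposition as $N=N_0+N_1+\dots+N_m$. Here $N_0$ carries the $m$ largest singular values, and $N_j$ carries those with indices in $(2^{j-1}m,\,2^jm]$. Since $s_l(N)\le\nu/\sqrt l$, each $N_j$ with $j\ge1$ satisfies the hypothesis of Lemma 4 with $r=2^{j-1}m$.

**The priors.** For small $c$, the assumptions on $n$ imply $k\ge2m^2$. Put
$$b=\lfloor k/(2m^2)\rfloor,\qquad\beta=abt_*\ge\frac{c_2\,kd}{\sqrt n\log^3d},$$
where $c_2>0$ is absolute. For each $1\le j\le m$, take $b$ copies of the pair given by Lemma 4 for $N_j$, with all $bm$ pairs independent. Summing over these pairs, define
$$\Theta^{(0)}=\sum R_0,\qquad\Theta^{(1)}=\sum R_*+\beta(N_0-w).$$
Both have rank at most $bm^2+m+1\le k$.

Because $Aw=AN$,
$$A\Theta^{(1)}=A\Big(\sum R_*-\beta\sum_{j\ge1}N_j\Big).$$
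Replace the independent summands one at a time. Convolution does not increase total variation distance, so
$$d_{TV}(A\Theta^{(0)}+z,\ A\Theta^{(1)}+z)\le bm\,d\,2^{-m}\le d^22^{-m}\le\tfrac1{16}.\tag{10}$$

**Separation.** The $(i,i')$ entry has mean 0 under the first prior. Under the second it has mean $\beta(\langle w,N\rangle-1)\le-\beta/2$. Under both, its variance is at most $2c_1^2d$.

The assumption $n\le ck^2d/\log^6d$ gives $\beta^2\ge c_2^2d/c$. For small $c$, Chebyshev's inequality therefore places the entry within $\beta/8$ of its mean with probability at least $15/16$.

Suppose that, for every $\Theta$, an estimator errs on this entry by at least $\beta/8$ with probability at most $\alpha$. Comparing the estimate with $-\beta/4$ gives a test between the priors whose two error probabilities sum to at most $2\alpha+1/8$. By (10) this sum is at least $15/16$, so $\alpha>1/3$. Restoring the scale $\sigma/\sqrt n$ proves the theorem. $\square$

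## 7. Proof of Theorem 3(b)

We may assume that $d$ is large. By the Varshamov–Gilbert bound, there is a set $\mathcal V\subset\{\pm d^{-1/2}\}^d$ with $|\mathcal V|\ge e^{d/8}$ and pairwise distances at least 1. Put $r=k-1$ and $\mu=\tau/16$.

Let $A_1$ be the restriction of $A$ to the first row, and $A_2$ its restriction to the lower right $(d-1)\times(d-1)$ block. These are independent.

**The prior.** Choose $v\in\mathcal V$ uniformly. Independently, choose a uniformly random rank-$r$ orthogonal projection $\Pi$ of $\mathbb R^{d-1}$. Let
$$q=A_1v/|A_1v|,\qquad G=\sqrt n\,A_2^*q.$$
Given $(v,A_1)$, the matrix $G$ is standard Gaussian. Write its polar decomposition as $G=SO$, with $S\succeq0$ and $O$ orthogonal.

Let $\Theta$ have first row $hv^\top$, lower right block $\Theta'=-\mu\Pi O$, and zeros elsewhere, where
$$h=\frac{\mu\operatorname{tr}(S\Pi)}{\sqrt n\,|A_1v|}.$$
Then $\operatorname{rank}\Theta\le k$, and the choice of $h$ gives $\langle q,A\Theta\rangle=0$.

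With probability at least $1-Ce^{-cd}$, we have $|A_1v|\le2$, $\|G\|\le3\sqrt d$ and $\|\Pi G\|_F^2\ge r(d-1)/2$. Since $\operatorname{tr}(S\Pi)\ge\|\Pi G\|_F^2/\|G\|$, these bounds imply
$$h\ge h_0:=\frac{\sigma kd}{768\,n}.\tag{11}$$

**The data reveal little about $v$.** Let $\mathbb P_v$ be the law of $(A,y)$ given $v$. Put $s^2=\sigma^2+\mu^2r$, so that $s^2\le2\sigma^2$. Under a reference law $\mathbb Q$, let $A$ be the Gaussian design, and let $\sqrt n\,y\sim N(0,s^2I_n)$ be independent of $A$.

Fix $v$ and condition on $(A_1,G)$, which has the same law under both measures. Use an orthonormal basis of $\mathbb R^n$ beginning with $q$. Under $\mathbb P_v$, the first coordinate of $\sqrt n\,y$ is an independent $N(0,\sigma^2)$ variable. Its likelihood ratio is at most $s/\sigma\le\sqrt2$.

Given also $\Pi$, the other coordinates and the corresponding rows of $\sqrt nA_2$ form $n-1$ independent pairs $(X,Y)$. Here $X$ is standard Gaussian and $Y=\langle X,\Theta'\rangle+\sigma\epsilon$ with $\epsilon\sim N(0,1)$. By Mehler's formula, the likelihood ratio of one pair is
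$$L_\Pi=\sum_{j\ge0}\Big(\frac{\mu\sqrt r}{s}\Big)^j\,\mathsf h_j\Big(\frac{\langle X,\Theta'\rangle}{\mu\sqrt r}\Big)\,\mathsf h_j\Big(\frac Ys\Big),$$
where the $\mathsf h_j$ are the orthonormal Hermite polynomials. It follows that
$$\mathbb E_{\mathbb Q}L_\Pi L_{\Pi'}=\big(1-\mu^2\operatorname{tr}(\Pi\Pi')/s^2\big)^{-1}.$$
Let $\Pi'$ be an independent copy of $\Pi$. Using $(1-x)^{-1}\le e^{2x}$ on $[0,1/2]$, we obtain
$$\mathbb E_{\mathbb Q}\Big(\frac{d\mathbb P_v}{d\mathbb Q}\Big)^2\le\sqrt2\ \mathbb E\exp\Big(\frac d{128}\operatorname{tr}(\Pi\Pi')\Big).$$

To bound the right side, let $\Gamma$ be a standard Gaussian $(d-1)\times r$ matrix with polar factor $F$, and realize $\Pi=FF^\top$. By rotation invariance, $\mathbb E[\Gamma\mid F]=\gamma F$ for a scalar $\gamma$. Gordon's bound [12] gives
$$\gamma\ge\mathbb Es_r(\Gamma)\ge\sqrt{d-1}-\sqrt r\ge\sqrt d/2.$$
By Jensen's inequality and $r^2\le d$,
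$$\mathbb E\exp\Big(\frac d{128}\|\Pi'F\|_F^2\Big)\le\mathbb E\exp\Big(\frac1{32}\|\Pi'\Gamma\|_F^2\Big)=\Big(\frac{15}{16}\Big)^{-r^2/2}\le e^{d/16}.$$

Two applications of the Cauchy–Schwarz inequality now show that every decoder $\hat v(A,y)$ satisfies
$$\frac1{|\mathcal V|}\sum_v\mathbb P_v(\hat v=v)\le\frac1{|\mathcal V|}\sum_v\big(\sqrt2e^{d/16}\,\mathbb Q(\hat v=v)\big)^{1/2}\le2e^{-d/32}.\tag{12}$$

**Conclusion.** Let $\pi(A)$ be the success probability of the Bayes decoder given $A$. By (11), (12) and Markov's inequality,
$$\pi(A)+\mathbb P(h<h_0\mid A)\le\tfrac12$$
with probability at least $1-Ce^{-cd}$. Fix such an $A$.

If $h\ge h_0$ and $\|\hat\Theta-\Theta\|<h_0/4$, then the normalized first row of $\hat\Theta$ is at distance less than $1/2$ from $v$, and so identifies $v$. Hence, under the prior, every estimator satisfies $\mathbb P(\|\hat\Theta-\Theta\|<h_0/4\mid A)\le1/2$. $\square$

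## References

1. A. Carpentier and A. K. H. Kim, *An iterative hard thresholding estimator for low rank matrix recovery with explicit limiting distribution*, arXiv:1502.04654.
2. E. Candès and Y. Plan, *Tight oracle inequalities for low-rank matrix recovery from a minimal number of noisy random measurements*, IEEE Trans. Inform. Theory 57 (2011).
3. D. Xia, *Optimal Schatten-q and Ky-Fan-k norm rate of low rank matrix estimation*, arXiv:1403.6499.
4. D. Xia, *Confidence region of singular subspaces for low-rank matrix regression*, arXiv:1805.09871.
5. D. Stöger and Y. Zhu, *Non-convex matrix sensing: Breaking the quadratic rank barrier in the sample complexity*, arXiv:2408.13276.
6. Z. Li and M. Huang, *Scaled gradient descent for ill-conditioned low-rank matrix recovery with optimal sampling complexity*, arXiv:2604.00060.
7. X. Wu, J.-F. Cai, Z. Xu and Z. Yang, *Rank-optimal sample complexity of Riemannian Gauss-Newton for low-rank matrix recovery*, arXiv:2611.01542.
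8. Y.-K. Liu, *Universal low-rank matrix recovery from Pauli measurements*, NIPS 2011.
9. E. Meckes, *The Random Matrix Theory of the Classical Compact Groups*, Cambridge University Press, 2019.
10. M. Ndaoud, *Scaled minimax optimality in high-dimensional linear regression: A non-convex algorithmic regularization approach*, arXiv:2008.12236.
11. O. Lepski, A. Nemirovski and V. Spokoiny, *On estimation of the $L_r$ norm of a regression function*, Probab. Theory Related Fields 113 (1999).
12. R. Vershynin, *High-Dimensional Probability*, Cambridge University Press, 2018.
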